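\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\aA}{\mathsf{A}}

\title{Optimal key recycling in authentication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wegman and Carter authenticate $n$ messages with one secret hash function and an $m$-bit one-time pad per message. Portmann proved that this is composable with error $n\eps$, where $\eps\ge 2^{-m}$ is the parameter of the hash family, and that the hash function leaks through the receiver's decisions.

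We determine the least error of any one-way protocol with the same net consumption of key. If the receiver must keep working until $f$ ciphers have been tampered with, it is exactly $1-(1-2^{-m})^f$, for all $m\ge3$ and all $n\ge f$.

We then remove the leak. We give a protocol in which the receiver never stops, each forgery succeeds independently with a fixed probability $p$, and the error on the recycled key is as small as desired. It extends to infinitely many rounds. Its consumption per message tends to an explicit rate $R(p)$, slightly below $\log(1/p)+H(p)$, and we prove a matching strong converse for all one-way protocols whose receiver never stops. Our receiver reaches this rate by accepting some invalid tags on purpose.
\end{abstract}

\section{Introduction}

Two players who share a secret key can protect their messages against tampering by an adversary of unlimited power, but doing so uses up key. Wegman and Carter~\cite{WC81} keep this cost low by sending with the $i$th message $x_i$ the tag $t_i=h_{k_1}(x_i)\oplus k_2^i$. Only the $m$-bit pad $k_2^i$ is new in each round. The key $k_1$, which selects an $\eps$-almost XOR universal$_2$ ($\eps$-AXU$_2$) hash function, is kept.

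Portmann~\cite{Por14} proved that $n$ rounds of this scheme construct an authentic channel, and give $k_1$ back as a fresh key, with composable error $n\eps$. He also showed that this analysis is tight for $\eps=2^{-m}$. Each rejected forgery excludes one value of $h_{k_1}(x)\oplus h_{k_1}(x')$, so after at most $2^m$ rounds the adversary can replace $x$ by $x'$ at will.

These are statements about one scheme. They leave open whether another protocol could turn the same amount of key into a smaller error, and whether a recycled key must wear out. We answer both questions.

\subsection{Related work}

The bound $n\eps$ is, to our knowledge, still the best composable bound stated for this task. It is the one used by Kiktenko et al.~\cite{Kik20} for quantum key distribution (QKD). That work and the recent one of De Lazzari et al.~\cite{DL26} save key by needing fewer authentications per round of QKD, which is a separate question from the cost of each one. Quantum ciphers allow more key to be recycled~\cite{Por17,FS17}; all our protocols are classical.

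In game-based analyses it is well known that the risk of a forgery grows with the number of attempts rather than the number of messages~\cite{Sho96,Ber05}. Our first protocol builds on this observation. Black and Cochran~\cite{BC09} study, in the computational setting, how to stop one forgery from leading to many. Our second protocol solves this problem without computational assumptions.

Lower bounds for authentication go back to Simmons~\cite{Sim85}. They were extended to many messages by Rosenbaum~\cite{Ros93} and Maurer~\cite{Mau00}, to interactive protocols by Naor, Segev and Smith~\cite{NSS08}, and to adversaries with verification queries by Safavi-Naini and Wild~\cite{SW08}. These works relate the probability of cheating to entropies of the initial key. They do not treat protocols that return an approximately secret key of unrestricted length.

We borrow several ideas. Our attacks forge by imitating the sender, as in~\cite{Sim85,Mau00}, and test the output keys in the manner of Tyagi and Watanabe~\cite{TW15}. Lemma~\ref{lem:core} adapts the truncation argument from channel resolvability~\cite{HV93,Hay06}, and plays the role of privacy amplification on a partly leaked key (see the discussion in~\cite{Por17}). That local noise can reduce leakage is known from QKD~\cite{RGK05}.

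\subsection{New results}

The \emph{consumption} of a protocol is the length of the key it takes minus the length of the key it returns. We call a protocol \emph{$f$-robust} if it delivers every undisturbed message as long as fewer than $f$ ciphers have been tampered with, and \emph{robust} if $f=n$. The security definition of~\cite{Por14} asks for delivery only when there is no tampering, which is the case $f=1$. The Wegman--Carter scheme is robust.

Our first result concerns the ideal resource of~\cite{Por14}, unchanged. For every integer $m\ge3$, the least error of an $f$-robust one-way protocol that consumes $nm$ bits is exactly
\[
1-(1-2^{-m})^f
\]
(Theorems~\ref{thm:upper} and~\ref{thm:exact}). The upper bound is the easy half. For $f=1$ it replaces $n\eps$ by $\eps$, with the same keys and tags as Wegman and Carter. The lower bound allows any state, any randomness and any way of computing the recycled key. We also show that no protocol with this consumption has error below $1/(2^m+4)$, even if it is interactive and sometimes fails without tampering (Theorem~\ref{thm:general}).

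So a robust one-way protocol with a fixed budget per message eventually accepts a forgery. Our second result is that nothing else needs to go wrong. We let each forgery succeed independently with probability $p$ in the ideal resource, whose key remains perfect. For every fixed error $\delta\in(0,1)$, the least consumption of a robust one-way protocol for this resource is
\[
nR(p)\pm O(\sqrt n),
\]
with $R(p)$ defined in~\eqref{eq:R} (Corollary~\ref{cor:rate} and Theorem~\ref{thm:converse}). The best error tends exponentially fast to $0$ at rates above $R(p)$, and to $1$ at rates below it. The rate $R(p)$ also suffices for an infinite stream of messages in an asynchronous network, with total error $\delta$ (Corollary~\ref{cor:infinite}).

Both exact results are for the one-way channel of~\cite{Por14}. For robust protocols with a return channel we only show that the rate lies between $\log(1/p)$ and $R(p)$.

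\subsection{Key consumption}

Up to a term that is exponentially small in $1/p$, the rate $R(p)$ is $\log(1/p)+H(p)$, where $H$ is the binary entropy. The first term pays for the tag and the second for the receiver's decision. For example, with $p=2^{-32}$ and fewer than $32.6$ bits per message, our protocol handles $2^{64}$ messages with error below $2^{-128}$. The Wegman--Carter scheme with $32$-bit pads is broken after $2^{32}$ rounds. In exchange, our tags and our recycled key are longer.

\subsection{Structure of this paper}

Sections~\ref{sec:tech} and~\ref{sec:ac} fix the tools and the model. Section~\ref{sec:bounded} gives the $f$-robust protocol, and Section~\ref{sec:unbounded} the protocol whose key does not wear out. In Section~\ref{sec:leak} we prove that both are optimal. Interactive protocols are treated in the Appendix.

\section{Technical preliminaries}\label{sec:tech}

\subsection{Notation}

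We write $P$ for probabilities in the real system and $Q$ for those in the ideal system. A distribution conditioned on an event of probability zero is chosen arbitrarily. The logarithm $\log$ and the entropy $H$ are in base $2$, and $(z)_+=\max\{z,0\}$. The message alphabet $\cX$ is finite and contains $0$ and $1$. For $x\in\{0,1\}$ we put $\bar x=1-x$.

\subsection{Statistical distance and inequalities}

The statistical distance between $P$ and $Q$ is
\begin{equation}\label{eq:sd}
\sum_v\bigl(P(v)-Q(v)\bigr)_+=\sum_v\bigl(Q(v)-P(v)\bigr)_+=1-\sum_v\min\{P(v),Q(v)\}.
\end{equation}
For nonnegative $P,Q$, a set $S$ and $0<s<1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{v\in S}P(v)^{1-s}Q(v)^s\le P(S)^{1-s}Q(S)^s .
\end{equation}
We use two more classical facts. By Hoeffding's inequality~\cite{Hoe63}, a sum of $N$ independent variables, each confined to an interval of length $I$, exceeds its mean by $t\ge0$ with probability at most $\exp(-2t^2/(NI^2))$. By Maclaurin's inequality~\cite{HLP52}, for $z_1,\dots,z_n\ge0$ the average of $\prod_{j\in J}z_j$ over all $f$-element sets $J$ is at most $(\frac1n\sum_j z_j)^f$.

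\subsection{Universal hashing}

A family $\{h_k\}$ with $m$-bit outputs is \emph{$\eps$-AXU$_2$} if $\Pr_k[h_k(x)\oplus h_k(x')=t]\le\eps$ for all $x\ne x'$ and all $t$. Necessarily $\eps\ge2^{-m}$, and multiplication by a uniform binary matrix achieves equality. For messages in $\mathbb F_{2^m}^{\,d}$, the family $h_k(x)=\sum_{j=1}^d x_jk^j$ has an $m$-bit key and $\eps=d2^{-m}$.

A family of functions is \emph{$f$-wise independent} if its values at any $f$ distinct points are independent and uniform. Polynomials of degree less than $f$ over a binary field, with truncated output, give such a family from $d_1$ to $d_2$ bits with a key of $f\max\{d_1,d_2\}$ bits.

\subsection{The key rate}

The function $(1-a)(1-e^{-1/a})$ decreases from $1$ to $0$ on $(0,1)$. So for $0<p<1$ there is a unique $a_p\in(0,1)$ with
\begin{equation}\label{eq:ap}
p=a_p+(1-a_p)\rho_p,\qquad\text{where }\rho_p=e^{-1/a_p}.
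\end{equation}
Both $a_p$ and $\rho_p$ are smaller than $p$. We define
\begin{equation}\label{eq:R}
R(p)=\log\frac1{a_p}+H(p)-(1-a_p)H(\rho_p).
\end{equation}
Let $B=p\ln\frac p{\rho_p}+(1-p)\ln\frac{1-p}{1-\rho_p}\ge0$. Using~\eqref{eq:ap} and $a_p\ln(1/\rho_p)=1$, we find $B=1-\bigl(H(p)-(1-a_p)H(\rho_p)\bigr)\ln2$. Hence
\begin{equation}\label{eq:dual}
R(p)\ln2=\ln\frac e{a_p}-B=\min_{0<a\le1}\Bigl(\ln\frac1a+\frac a{a_p}-B\Bigr).
\end{equation}
At $a=p$ the last bracket equals $\ln(1/p)+H(p)\ln2+(1-p)\ln(1-\rho_p)$. Together with $a_p<p$ this shows that
\[
\log\frac1p+H(p)-H(e^{-1/p})<R(p)<\log\frac1p+H(p).
\]
For instance, $R(1/2)\approx1.909$.

\section{Abstract cryptography}\label{sec:ac}

\subsection{Security definition}

We use the framework of Maurer and Renner~\cite{MR11} in the same form as~\cite{Por14}. A resource has interfaces for Alice, Bob and Eve, and a protocol is a pair of converters attached to the first two. The distance between two systems is the largest statistical distance between the transcripts that an unbounded distinguisher obtains from them.

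\begin{deff}\label{def:sec}
A protocol \emph{constructs} an ideal resource \emph{within $\delta$} if
\begin{enumerate}
\item[(i)] the real and ideal systems are at distance at most $\delta$ when Eve's interface is closed and everything is forwarded, and
\item[(ii)] there is a simulator which, attached to Eve's interface of the ideal resource, brings it to distance at most $\delta$ from the real system.
\end{enumerate}
\end{deff}

\subsection{Real and ideal resources}

The players have a shared key, uniform on a finite set $\cK$, and $n$ uses of a channel from Alice to Bob controlled by Eve. As in~\cite{Por14}, there is a final timeout after which Bob accepts nothing.

For $0\le p<1$, the ideal resource $\aA^+_{n,p}$ takes up to $n$ messages $x_1,x_2,\dots$ from Alice and shows them to Eve. Eve's $i$th command produces Bob's $i$th output $y_i$:
\begin{itemize}
\item \texttt{deliver} gives $x_i$ if it has been input, and $\bot$ otherwise;
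\item \texttt{block} gives $\bot$;
\item $\texttt{forge}(x')$ gives $x'$ with probability $p$, independently of the past, and $\bot$ otherwise.
\end{itemize}
Outputs still missing at the timeout are set to $\bot$. Right after $y_n$, Bob gets a new key, uniform on a set $\cK'$. Alice gets the same key at the timeout. For $p=0$ this is the resource $\aA_n^+$ of~\cite{Por14}. The consumption is $\ell=\log|\cK|-\log|\cK'|$.

\subsection{Protocols and robustness}

In a \emph{one-way protocol}, Alice answers each $x_i$ with a cipher $c_i$ from a finite alphabet, and Bob answers each incoming $c_i'$ with $y_i\in\cX\cup\{\bot\}$. They may keep state and toss private coins, also when they compute their output keys. Their only clock is the timeout. We call $c_i'$ an \emph{attempt} unless $c_i$ has already been produced and $c_i'=c_i$.

\begin{deff}
A one-way protocol is \emph{$f$-robust with error $\gamma$} if, for every distinguisher and every $i$, the following event has probability at most $\gamma$: fewer than $f$ of $c_1',\dots,c_{i-1}'$ are attempts, $c_i'$ is not an attempt, and $y_i\ne x_i$. We omit the error if $\gamma=0$, and omit $f$ if $f=n$.
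\end{deff}

\section{Key recycling with a bounded number of attempts}\label{sec:bounded}

\subsection{Protocol}

Let $\{h_\theta\}$ be an $\eps$-AXU$_2$ family with $m$-bit outputs, indexed by bit strings, and let $1\le f\le n$. The recycled key $k_1$ selects $f$-wise independent indices $\theta_1,\dots,\theta_n$. For $f=1$ we simply take $\theta_i=k_1$. Alice sends $x_i$ with the tag $t_i=h_{\theta_i}(x_i)\oplus k_2^i$, where $k_2^i$ is a fresh pad. Bob accepts $(x_i',t_i')$ if the tag is correct and he has rejected fewer than $f$ ciphers so far. Bob outputs $k_1$ after $y_n$, and Alice at the timeout.

\subsection{Security}

\begin{thm}\label{thm:upper}
This protocol is $f$-robust, consumes $nm$ bits, and constructs $\aA_n^+$ within $1-(1-\eps)^f$.
\end{thm}

As in~\cite{Por14}, we reduce the distance to the probability of a forgery. We then use that only $f$ attempts matter, and that they meet independent hash functions.

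\begin{proof}
Until Bob stops, he rejects only attempts. This gives $f$-robustness, and condition (i) with error $0$. The simulator for (ii) outputs uniform tags. It delivers $c_i'$ if it is not an attempt and there have been fewer than $f$ attempts, and blocks it otherwise.

Fix a deterministic distinguisher that waits for the timeout. Call a transcript \emph{clean} if no attempt is accepted. All ideal transcripts are clean, and in a clean real transcript Bob's outputs follow the rule of the simulator. Take a transcript with $u$ tags that is consistent with this rule and with the distinguisher. Its ideal probability is $2^{-|k_1|-um}$. Its real probability is no larger, because it determines $k_1$ and $u$ of the pads. By~\eqref{eq:sd}, the distance is the real probability that the transcript is not clean.

Suppose that $j<f$ attempts have been made, all rejected, and that the next one is made in round $i$. Condition on the transcript so far and on the indices and pads of those $j$ rounds. The tags of all other rounds are masked by their own pads, and Bob's other outputs follow from the rule. So $k_1$ is conditioned only on $j$ indices, and $\theta_i$ is uniform. There are three cases.
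\begin{itemize}
\item If $c_i$ has not been produced, $k_2^i$ is uniform too, and the attempt succeeds with probability $2^{-m}\le\eps$.
\item If $c_i$ has been produced and $x_i'=x_i$, then $t_i'\ne t_i$ and the attempt fails.
\item Otherwise it succeeds only if $h_{\theta_i}(x_i)\oplus h_{\theta_i}(x_i')=t_i\oplus t_i'$, which has probability at most $\eps$.
\end{itemize}
After $f$ rejections Bob accepts nothing. The transcript is therefore clean with probability at least $(1-\eps)^f$.
\end{proof}

\section{Key recycling for an unbounded number of attempts}\label{sec:unbounded}

We now fix $0<p<1$ and construct $\aA^+_{n,p}$. In the Wegman--Carter scheme the pad covers the tag, and nothing covers Bob's decision. We instead use one fresh key for a whole block of rounds, long enough to cover the tags and the decisions together.

\subsection{Protocol}

The parameters are integers $1\le\nu\le L$, a block length $N$ dividing $n$, a key length $\ell_0$, and a set $E\subseteq\{0,1\}^\nu$ of density $a\in(0,p]$. Put $\rho=(p-a)/(1-a)$.

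A \emph{pad} is a pair $z=(r,w)\in\mathbb F_{2^L}\times\{0,1\}^\nu$, and a \emph{round key} is a pair $\theta=(\alpha,\beta)$ from the same set. The pad is \emph{valid} for $\theta$ if $w\oplus[\alpha r]\oplus\beta\in E$, where $[\cdot]$ takes the first $\nu$ bits. Each round key makes a fraction $a$ of the pads valid. For uniform $\theta$, two pads with $r\ne r'$ are valid independently, each with probability $a$.

The recycled key is $k_1=(k_0,\kappa)$. The first part selects $h_{k_0}:\cX\times\{0,1\}^\nu\to\{0,1\}^L$ from an $\eta$-AXU$_2$ family. The second selects, from a pairwise independent family, a function $G_\kappa$ that maps $\ell_0$ bits to a list of $N$ round keys. Each block of $N$ rounds consumes a fresh key $u\in\{0,1\}^{\ell_0}$ and uses the round keys $G_\kappa(u)$.

In round $i$, Alice draws a uniformly random valid pad $(r_i,w_i)$ and sends
\[
c_i=(x_i,w_i,t_i),\qquad t_i=h_{k_0}(x_i,w_i)\oplus r_i .
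\]
On receiving $(x_i',w_i',t_i')$, Bob computes $r_i'=t_i'\oplus h_{k_0}(x_i',w_i')$. If $(r_i',w_i')$ is valid he outputs $x_i'$. If it is not, he outputs $x_i'$ with probability $\rho$ and $\bot$ otherwise. Bob outputs $k_1$ after $y_n$, and Alice at the timeout.

\subsection{Security}

Let $(e,b)$ be a pair of bits with
\[
\Pr[e=1]=a,\qquad \Pr[b=1\mid e=1]=1,\qquad \Pr[b=1\mid e=0]=\rho .
\]
They stand for the validity of a forged pad and for Bob's decision, and $\Pr[b=1]=p$. The variable $\imath(e,b)=\log(\Pr[b\mid e]/\Pr[b])$ has mean $H(p)-(1-a)H(\rho)$. For independent copies $\imath_1,\dots,\imath_N$ of it and a real number $t$, put
\[
\Delta=\Pr\Bigl[\sum_{i=1}^N\imath_i>t\Bigr]+\frac12\sqrt{a^{-N}2^{\,t-\ell_0}} .
\]

\begin{thm}\label{thm:main}
This protocol is robust, consumes $n\ell_0/N$ bits, and for every $t$ constructs $\aA^+_{n,p}$ within $n\eta+n\Delta/N$.
\end{thm}

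Alice's pads do not depend on her messages, so we may draw them all at the start. This separates the secrecy of $\kappa$ from the role of $k_0$. It also covers distinguishers that get Bob's key before they give Alice her messages.

We thus first study two simpler systems. The \emph{real core} draws $\kappa$ and the block keys, and outputs Alice's $n$ pads $z_i=(r_i,w_i)$. For $i=1,\dots,n$ it then takes a pad $z_i'=(r_i',w_i')$ with $r_i'\ne r_i$, and returns Bob's decision $b_i\in\{0,1\}$ on it. Finally it outputs $\kappa$. The \emph{ideal core} has the same interface, but all its outputs are independent: the pads and $\kappa$ are uniform, and each $b_i$ is $1$ with probability $p$.

\begin{lem}\label{lem:core}
The two cores are at distance at most $n\Delta/N$.
\end{lem}

\begin{proof}
Fix a deterministic distinguisher, and let $v$ be its transcript before $\kappa$ is output. Then $P(v,\kappa)/Q(v,\kappa)$ is a product of one factor per block. The factor of a block is $W=2^{-\ell_0}\sum_uW_u$, with
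\[
W_u=\prod_{i\text{ in the block}}\frac{\one[z_i\text{ is valid}]}{a}\cdot\frac{\Pr[b_i\mid e_i]}{\Pr[b_i]} .
\]
Here $e_i=\one[z_i'\text{ is valid}]$, and validity refers to the round keys $G_\kappa(u)$. For nonnegative numbers $W^{(j)}$ we have $(1-\prod_jW^{(j)})_+\le\sum_j(1-W^{(j)})_+$. By~\eqref{eq:sd} it is therefore enough to show that $\E_Q(1-W)_+\le\Delta$ for each block.

Fix $v$. Under $Q$ the key $\kappa$ is still uniform. The $W_u$ are thus pairwise independent and identically distributed. For each $u$, the $2N$ validity bits are independent with mean $a$, because $r_i'\ne r_i$. In particular $\E_\kappa W_u=1$. Let
\[
T=a^{-N}2^t,\qquad W'=2^{-\ell_0}\sum_uW_u\one[W_u\le T],\qquad \mu=\E_\kappa W'\le1 .
\]
Each term of this sum has second moment at most $T$, so $W'$ has variance at most $T2^{-\ell_0}$. Since $W'\le W$,
\[
\E_\kappa(1-W)_+\le1-\mu+\tfrac12\E_\kappa|W'-\mu|\le1-\mu+\tfrac12\sqrt{T2^{-\ell_0}} .
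\]
By Bayes' rule,
\[
1-\mu=\E_\kappa\bigl[W_u\one[W_u>T]\bigr]=\sum_{(e_i)}\prod_i\Pr[e_i\mid b_i]\;\one\Bigl[\sum_i\imath(e_i,b_i)>t\Bigr].
\]
Under $Q$ the $b_i$ are independent with mean $p$, so the average of this over $v$ is $\Pr[\sum_i\imath_i>t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bob always accepts a cipher that is not an attempt. This gives robustness, and condition (i) with error $0$. The simulator for (ii) answers $x_i$ with $(x_i,w_i,t_i)$, for uniform $w_i$ and $t_i$. It issues $\texttt{forge}(x_i')$ if $c_i'$ is an attempt, and \texttt{deliver} otherwise.

We define a system $\mathsf T$ that can be attached to either core. It draws $k_0$ and computes Alice's ciphers from the pads of the core. A \emph{dummy query} is any permitted query to the core.
\begin{itemize}
\item If $c_i'$ is not an attempt, $\mathsf T$ makes a dummy query and outputs $x_i$.
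\item If $c_i'$ is an attempt, $\mathsf T$ computes $r_i'$ as Bob does. If $r_i'\neq r_i$, it queries $(r_i',w_i')$. If $r_i'=r_i$, it records a \emph{collision} and makes a dummy query. In both cases it outputs $x_i'$ if the answer is $1$, and $\bot$ otherwise.
\item At the timeout it makes a dummy query and outputs $\bot$ for each remaining round.
\end{itemize}
It outputs $(k_0,\kappa)$ at the same times as the protocol.

With the real core, $\mathsf T$ behaves as the real system until a collision occurs. With the ideal core, $r_i$ affects the outputs only through $t_i$. So the pairs $(w_i,t_i)$ are uniform and independent of everything else, including $k_0$, and $\mathsf T$ behaves exactly as $\aA^+_{n,p}$ with our simulator.

We bound the probability of a collision in round $i$ with the ideal core. If $c_i$ has not been produced, $r_i$ is independent of $r_i'$, and the probability is $2^{-L}\le\eta$. Otherwise a collision means that
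\[
h_{k_0}(x_i,w_i)\oplus h_{k_0}(x_i',w_i')=t_i\oplus t_i' .
\]
If $(x_i',w_i')=(x_i,w_i)$ this is impossible, because $c_i'\ne c_i$. If not, it has probability at most $\eta$, because $k_0$ is independent of the transcript so far.

The probability that a distinguisher outputs $1$ on the real system is at most the probability of the event ``it outputs $1$ or a collision occurs'' for $\mathsf T$ with the real core. Passing to the ideal core adds at most $n\Delta/N$, by Lemma~\ref{lem:core}. Removing the collision from the event then costs at most $n\eta$.
\end{proof}

For the example in the introduction, take $a=p=2^{-32}$, $N=2^{10}$, $t=225$, $\ell_0=32N+608$ and $\eta\le2^{-200}$. Then $\sum_i\imath_i>t$ requires at least $8$ of the $b_i$ to be $1$, which has probability at most $\binom N8p^8<2^{-191}$. So $\Delta<2^{-190}$, and for $n=2^{64}$ the error is below $2^{-135}$.

\begin{cor}\label{cor:rate}
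For all $n$ and $0<\delta<1$, there is a robust one-way protocol that constructs $\aA^+_{n,p}$ within $\delta$ and consumes at most
\[
nR(p)+O\bigl(\sqrt{n\log(2/\delta)}+\log(2/\delta)\bigr)
\]
bits. The implied constant depends only on $p$.
\end{cor}

\begin{proof}
Take $N=n$, $\nu=\lceil\log(2N/a_p)\rceil$ and $a=2^{-\nu}\lfloor2^\nu a_p\rfloor$. Then $a_p/2\le a\le a_p$ and $a_p-a\le1/N$. For $a\in[a_p/2,a_p]$ we have $\rho_p\le\rho<p$. On this interval $\imath$ is therefore bounded and $\log(1/a)+\E\,\imath$ is Lipschitz in $a$, with constants that depend only on $p$. It follows that
\[
N\bigl(\log(1/a)+\E\,\imath\bigr)=NR(p)+O(1).
\]
By Hoeffding's inequality, some $t=N\,\E\,\imath+O(\sqrt{N\log(2/\delta)})$ makes the first term of $\Delta$ at most $\delta/3$. The choice $\ell_0=\lceil N\log(1/a)+t+2\log(3/\delta)\rceil$ does the same for the second term. Finally, polynomial hashing gives $N\eta\le\delta/3$ with some $L=O(\log(2N/\delta)+\log\log|\cX|)$, $L\ge\nu$.
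\end{proof}

If $k_1$ is discarded instead of being output, no timeout is needed. Removing the keys and the timeout only restricts the distinguisher, so the error does not grow. Let $\aA_{\infty,p}$ be the ideal resource with no bound on the number of messages, no timeout and no output key.

\begin{cor}\label{cor:infinite}
For every $\delta>0$ there is a robust one-way protocol that constructs $\aA_{\infty,p}$ within $\delta$, and reads $nR(p)+o(n)$ bits of key in total for the first $n$ messages.
\end{cor}

\begin{proof}
We may assume $\delta<1$. Divide the messages into epochs with independent keys. Epoch $j$ consists of $j$ blocks of length $N=j$. Choose its parameters as in the last proof, with $\delta/(2j^3)$ in place of $\delta$. By Theorem~\ref{thm:main} its error is at most $\delta/(2j^2)$, and by the triangle inequality the total error is less than $\delta$.

In epoch $j$ we have $L,\nu=O(\log j)$, so $k_1$ has $O(j\log j)$ bits. Each block takes $jR(p)+O(\sqrt{j\log j})$ bits. The epoch thus reads $j^2R(p)+o(j^2)$ bits for its $j^2$ messages. The claim follows, since an epoch contains a vanishing fraction of the messages sent so far.
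\end{proof}

\section{Secret key leakage}\label{sec:leak}

We now prove that no one-way protocol improves on the last two sections. Fix a protocol and a simulator that satisfy condition (ii) with error $\delta$. Our distinguishers depend on this simulator: they forge by sampling the cipher that it would have produced for another message.

We may assume that the simulator answers each message with one cipher and each incoming cipher with one command, and does nothing else. Any other behavior gives a transcript of real probability zero. Replacing it by regular behavior therefore cannot decrease the last sum in~\eqref{eq:sd}.

\subsection{Testing the recycled key}

Each distinguisher below collects a transcript $v$, which contains its own random choices and all inputs and outputs except the keys. It then waits for the timeout and reads the two output keys. Let $P(v|k)$ be the real probability of $v$ given the initial key $k$, and $Q(v)$ its ideal probability.

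Given $k$ and any initial part of $v$, the private coins of Alice and Bob are independent. This is because the transcript imposes one condition on Alice's coins and a separate one on Bob's.

\begin{lem}\label{lem:test}
For $0<s\le1/2$, any set $\cV$ of transcripts and any set $\cG$ of pairs $(k,v)$,
\[
1-\delta\le Q(v\notin\cV)+P\bigl((k,v)\notin\cG\bigr)+2^{s\ell}\,\E_k\sum_{v\in\cV:\,(k,v)\in\cG}P(v|k)^{1-s}Q(v)^s .
\]
\end{lem}

\begin{proof}
The ideal keys are equal, uniform and independent of $v$. Given $(k,v)$, the real keys are independent, with some distributions $P_A$ and $P_B$. By~\eqref{eq:sd},
\[
1-\delta\le\sum_{v,k'}\min\Bigl\{\sum_k\frac{P(v|k)}{|\cK|}P_A(k'|k,v)P_B(k'|k,v),\ \frac{Q(v)}{|\cK'|}\Bigr\}.
\]
The terms with $v\notin\cV$ add up to at most $Q(v\notin\cV)$. For the others we use $\min\{\sum_kz_k,y\}\le\sum_k\min\{z_k,y\}$. The pairs outside $\cG$ contribute at most $P((k,v)\notin\cG)$. For the pairs in $\cG$ we use $\min\{z,y\}\le z^{1-s}y^s$, and then
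\[
\sum_{k'}(P_AP_B)^{1-s}\le\sum_{k'}\sqrt{P_AP_B}\le1 .
\]
The remaining factor is $|\cK|^{s-1}|\cK'|^{-s}=2^{s\ell}/|\cK|$.
\end{proof}

The lengths of the two keys enter only through their difference $\ell$. This is why a very long recycled key gives no advantage.

\subsection{The exact error}

We need one elementary inequality.

\begin{lem}\label{lem:ineq}
Let $0<\eps\le1/8$, $0<s\le\eps/(1-\eps)$ and $u,u'\in[0,1/\eps]$. Then
\[
u^se^{s(1-u')}+(u')^se^{s(1-u)}\le2 .
\]
\end{lem}

\begin{proof}
Powers with exponent at most $1$ are concave, so it is enough to treat $s=\eps/(1-\eps)\le1/7$. By $2yz\le y^2+z^2$, it is then enough to show that $\chi(u)=u^{2s}+e^{2s(1-u)}$ is at most $2$ on $[0,1/\eps]$.

The derivative $\chi'(u)$ has the sign of $2s(u-1)-(1-2s)\ln u$. This function is convex, and vanishes at $u=1$ with slope $4s-1<0$. So $\chi$ increases up to $u=1$, then decreases, and changes direction at most once more. Its maximum is thus at $1$ or at $1/\eps$. We have $\chi(1)=2$. Since $\eps\ln(1/\eps)$ increases on $(0,1/8]$,
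\[
\chi(1/\eps)=\eps^{-2\eps/(1-\eps)}+e^{-2}\le8^{2/7}+e^{-2}<2 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:exact}
Let $m\ge3$ be real and $1\le f\le n$. If an $f$-robust one-way protocol consumes at most $nm$ bits and constructs $\aA_n^+$ within $\delta$, then $\delta\ge1-(1-2^{-m})^f$.
\end{thm}

If the ciphers that Alice can produce are likely under the simulator's distribution, then they are easy to forge. If they are unlikely, then they reveal much about the key. One distinguisher exploits both effects, and $s$ is chosen to balance them.

\begin{proof}
Put $\eps=2^{-m}$ and $s=\frac fn\cdot\frac\eps{1-\eps}$. The distinguisher first gives Alice independent uniform bits $x_1,\dots,x_n$ and collects all her ciphers. Let $w_j=(x_1,c_1,\dots,x_j,c_j)$ and $w=w_n$. Let $Q_j(\cdot|x)$ be the ideal distribution of the $j$th cipher, given $w_{j-1}$ and the input $x$. The distinguisher then picks a uniform $f$-element set $J$ of rounds. It sets $c_j'=c_j$ for $j\notin J$, and draws $c_j'$ independently from $Q_j(\cdot|\bar x_j)$ for $j\in J$. It gives $c_1',\dots,c_n'$ to Bob.

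Fix $k$. Let $P_j(\cdot|x)$ be the real distribution of the $j$th cipher, given $k$, $w_{j-1}$ and the input $x$. Let $S_j(x)$ be its support, and put $a_j(x)=Q_j(S_j(x)|x)$. These depend only on $k$ and $w_{j-1}$.

Suppose that $P(w|k)>0$, $j\in J$ and $c_j'\in S_j(\bar x_j)$. We claim that Bob outputs $y_j=\bar x_j$ with certainty. Consider another distinguisher, which gives Alice $x_1,\dots,x_{j-1},\bar x_j$ and then gives Bob the fixed list $c_1',\dots,c_j'$. With positive probability the key is $k$ and Alice produces $c_1,\dots,c_{j-1},c_j'$. In that event $c_j'$ is not an attempt and fewer than $f$ attempts precede it, so $y_j=\bar x_j$ by $f$-robustness. Bob has the same key and inputs in both experiments, which proves the claim.

The ideal system never outputs $y_j=\bar x_j$. So for fixed $w$, $J$ and $(c_j')$, the sum of $P^{1-s}Q^s$ over Bob's outputs vanishes if $c_j'\in S_j(\bar x_j)$ for some $j\in J$. Otherwise it is at most $1$, by~\eqref{eq:holder}. The distinguisher's choices have the same probabilities in both systems, so
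\begin{equation}\label{eq:step}
\sum_vP(v|k)^{1-s}Q(v)^s\le\sum_wP(w|k)^{1-s}Q(w)^s\;\E_J\prod_{j\in J}\bigl(1-a_j(\bar x_j)\bigr).
\end{equation}
Let $\tilde a=\frac1n\sum_ja_j(\bar x_j)$ and $\psi(a)=e^{s(1-a/\eps)}$. By Maclaurin's inequality and $1+z\le e^z$,
\[
\E_J\prod_{j\in J}\bigl(1-a_j(\bar x_j)\bigr)\le(1-\eps)^f\Bigl(1+\frac{\eps-\tilde a}{1-\eps}\Bigr)^f\le(1-\eps)^f\prod_{j=1}^n\psi\bigl(a_j(\bar x_j)\bigr).
\]
We insert this in~\eqref{eq:step} and sum over $(x_j,c_j)$ for $j=n,n-1,\dots,1$ in turn. By~\eqref{eq:holder}, $\sum_cP_j(c|x)^{1-s}Q_j(c|x)^s\le a_j(x)^s$. Each step therefore contributes a factor of at most
\[
\tfrac12\Bigl(a_j(0)^s\,\psi\bigl(a_j(1)\bigr)+a_j(1)^s\,\psi\bigl(a_j(0)\bigr)\Bigr)\le\eps^s,
\]
where we used Lemma~\ref{lem:ineq} with $u=a_j(0)/\eps$ and $u'=a_j(1)/\eps$. Lemma~\ref{lem:test}, with no transcripts or pairs excluded, now gives
\[
1-\delta\le2^{snm}\eps^{sn}(1-\eps)^f=(1-\eps)^f.\qedhere
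\]
\end{proof}

\subsection{The exact rate}

For $p>0$ we can also allow the protocol to lose a few undisturbed messages.

\begin{thm}\label{thm:converse}
For every $0<p<1$ there is $c>0$ such that the following holds for all $n$ and $0<\tau\le1$. If a one-way protocol is robust with error $\gamma$, consumes at most $n(R(p)-\tau)$ bits, and constructs $\aA^+_{n,p}$ within $\delta$, then
\[
\delta\ge1-2e^{-c\tau^2n}-\frac{\gamma^{1/4}}{c\tau^2}.
\]
\end{thm}

With $\gamma=0$ and $\tau$ of order $1/\sqrt n$, this gives $\ell\ge nR(p)-O(\sqrt n)$ for every fixed $\delta<1$. With $|\cK'|=1$, it shows that the rate in Corollary~\ref{cor:infinite} is optimal too.

The distinguisher forges in every round. Since forgeries are now permitted, it also checks that there are not too many of them. This check enters the calculation as an exponential weight.

\begin{proof}
In this proof we measure $\ell$, $\tau$ and $R=R(p)$ in nats, which affects only $c$. Let $B$ be as in~\eqref{eq:dual}, and put
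\[
\lambda=\ln\frac{p(1-\rho_p)}{\rho_p(1-p)}>0,\qquad A=\ln\frac1p+\lambda(1-p).
\]
We have $B=\lambda p+\ln\frac{1-p}{1-\rho_p}$, and direct substitution gives
\begin{equation}\label{eq:AB}
pe^{\lambda(p-1)}=e^{-A},\qquad e^{-A}+(1-p)e^{\lambda p}=e^B,\qquad A+B=\frac1{a_p}.
\end{equation}
Let $0<s\le1/2$. All implied constants below depend only on $p$.

\emph{The attack.} Let $v_{j-1}$ be the transcript of the first $j-1$ rounds. Let $Q_j(\cdot|x)$ be the ideal distribution of the $j$th cipher, given $v_{j-1}$ and the input $x$. In round $j$ the distinguisher gives Alice a uniform bit $x_j$ and gets $c_j$. It draws $c_j'$ from $Q_j(\cdot|\bar x_j)$, gives it to Bob, and gets $y_j$.

Let $q_j$ be the ideal probability of $y_j=\bar x_j$, given the transcript up to $c_j'$. Only a \texttt{forge} command can produce this output, so $q_j\le p$. The distinguisher appends a bit $b_j$ to the transcript. It sets $b_j=1$ if $y_j=\bar x_j$, and otherwise sets $b_j=1$ with probability $(p-q_j)/(1-q_j)$. In the ideal system, $b_j=1$ has probability exactly $p$ given the transcript up to $c_j'$.

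\emph{One round.} Fix $k$ and $v_{j-1}$. In the real system, let $P_j(\cdot|x)$ be the distribution of Alice's cipher on input $x$, and let $\phi_j(x|c)$ be the probability that Bob outputs $x$ on input $c$. The latter is unaffected by $(x_j,c_j)$, because the players' coins are conditionally independent. Define
\begin{gather*}
\gamma_j=\max_{x\in\{0,1\}}\sum_cP_j(c|x)\bigl(1-\phi_j(x|c)\bigr),\\
S_j(x)=\{c:\phi_j(x|c)\ge1-\sqrt{\gamma_j}\},\qquad a_j(x)=Q_j(S_j(x)|x).
\end{gather*}
Apply robustness to the distinguisher that attacks for $j-1$ rounds and then has $x$ sent undisturbed. Doing so for $x=0$ and $x=1$ gives
\begin{equation}\label{eq:gamma}
\E_P\,\gamma_j\le2\gamma .
\end{equation}
By Markov's inequality, Alice's cipher lies outside $S_j(x)$ with probability at most $\sqrt{\gamma_j}$. Applying~\eqref{eq:holder} to $S_j(x)$ and to its complement, we get
\begin{equation}\label{eq:alice}
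\sum_cP_j(c|x)^{1-s}Q_j(c|x)^s\le a_j(x)^s+\gamma_j^{1/4}.
\end{equation}

Next fix also $x_j$, $c_j$ and $c_j'$, and let $\phi\ge\phi_j(\bar x_j|c_j')$ be the real probability of $b_j=1$. Apply~\eqref{eq:holder} to the sum over $y_j$, separately for each value of $b_j$. With all probabilities conditioned on the fixed values, this gives
\[
\sum_{y_j,b_j}P(y_j,b_j)^{1-s}Q(y_j,b_j)^se^{s\lambda(p-b_j)}\le\phi^{1-s}e^{-sA}+(1-\phi)^{1-s}\bigl((1-p)e^{\lambda p}\bigr)^s .
\]
By~\eqref{eq:holder} and~\eqref{eq:AB}, the right side is always at most $e^{sB}$. If $c_j'\in S_j(\bar x_j)$, it is at most $e^{-sA}+\gamma_j^{1/4}e^{sB}$. Its average over $c_j'$ is therefore at most
\begin{equation}\label{eq:bob}
F\bigl(a_j(\bar x_j)\bigr)+\gamma_j^{1/4}e^{sB},\qquad\text{where }F(a)=ae^{-sA}+(1-a)e^{sB}.
\end{equation}

Let $\Lambda_j$ be the sum of $P^{1-s}Q^se^{s\lambda(p-b_j)}$ over all outcomes of round $j$, given $k$ and $v_{j-1}$. By~\eqref{eq:alice} and~\eqref{eq:bob},
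\[
\Lambda_j\le\frac12\sum_{x\in\{0,1\}}a_j(x)^sF\bigl(a_j(\bar x)\bigr)+O(\gamma_j^{1/4}).
\]
For $a\in[0,1]$ put $\hat a=\max\{a,a_p/e\}$. Uniformly in $a$,
\[
a^s\le\hat a^s=1-s\ln(1/\hat a)+O(s^2),\qquad F(a)=1-s(a/a_p-B)+O(s^2).
\]
Moreover $\ln(1/\hat a)+a/a_p-B\ge R$. This follows from the first equality in~\eqref{eq:dual} if $a<a_p/e$, and from the second otherwise. We multiply out, and collect the first-order terms in $a_j(0)$ and those in $a_j(1)$. For some $C\ge1$ that depends only on $p$, we obtain
\[
\Lambda_j\le1-sR+Cs^2+C\gamma_j^{1/4}\le\exp\bigl(-sR+Cs^2+C\gamma_j^{1/4}\bigr).
\]

\emph{All rounds.} Since $\gamma_j$ depends only on $k$ and $v_{j-1}$, we can sum over the rounds from last to first. For every $k$,
\begin{equation}\label{eq:all}
\sum_vP(v|k)^{1-s}Q(v)^s\exp\Bigl(s\lambda\sum_j(p-b_j)-C\sum_j\gamma_j^{1/4}\Bigr)\le e^{n(-sR+Cs^2)}.
\end{equation}
Let $\cV$ be the set where $\sum_jb_j\le np+n\tau/(2\lambda)$, and $\cG$ the set where $\sum_j\gamma_j^{1/4}\le ns^2$. By Hoeffding's inequality, $Q(v\notin\cV)\le e^{-n\tau^2/(2\lambda^2)}$. By~\eqref{eq:gamma} and the inequalities of Jensen and Markov, $P((k,v)\notin\cG)\le(2\gamma)^{1/4}/s^2$. If $v\in\cV$ and $(k,v)\in\cG$, the exponential weight in~\eqref{eq:all} is at least $e^{-sn\tau/2-Cns^2}$. Lemma~\ref{lem:test} and $\ell\le n(R-\tau)$ now give
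\[
1-\delta\le e^{-n\tau^2/(2\lambda^2)}+\frac{(2\gamma)^{1/4}}{s^2}+e^{-sn\tau/2+2Cns^2}.
\]
With $s=\tau/(8C)$ the last term is $e^{-n\tau^2/(32C)}$, and the theorem follows.
\end{proof}

\appendix
\section{A lower bound for interactive protocols}

Here we give the players insecure channels in both directions, and assume nothing beyond Definition~\ref{def:sec}. The input $x_i$ starts a session in which they take turns to send a fixed, arbitrary number of messages. The session ends with Bob's output $y_i$. The following is a composable, one-shot version of the impersonation bounds of~\cite{Sim85,Mau00}.

\begin{thm}\label{thm:general}
If such a protocol consumes $\ell$ bits and constructs $\aA^+_{n,p}$ within $\delta<1/2$, then
\[
2^\ell(p+\delta)^n\ge(1-2\delta)^{n+1}.
\]
In particular, every construction of $\aA_n^+$ has error at least $1/(2^{\ell/n}+4)$.
\end{thm}

\begin{proof}
As in Section~\ref{sec:leak}, we may assume that the simulator respects the order of the messages. Lemma~\ref{lem:test} still applies, since its proof does not use that the protocol is one-way. Consider the distinguisher that inputs $0$ in every session and forwards everything. Let $\cG$ be the event that all $y_i$ are $0$. By condition (i), $P(\cG)\ge1-\delta$.

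By the chain rule, $P(v|k)=\prod_i\alpha_i\beta_i$. Here $\alpha_i$ is the product of the conditional probabilities of Alice's messages in session $i$, each given $k$ and the preceding transcript. The factor $\beta_i$ is the same product for Bob's messages and $y_i$. In the same way, $Q(v)=\prod_i\tilde\alpha_i\tilde\beta_i$. On the support of $P$ define
\[
Z_0=\prod_i\frac{\tilde\beta_i}{\beta_i},\qquad Z_i=\one[y_i=0]\,\frac{\tilde\alpha_i}{\alpha_i}\quad(1\le i\le n).
\]
For each $k$, the product $\prod_i\alpha_i\tilde\beta_i$ is a probability distribution on transcripts. Hence $\E_PZ_0\le1$.

Now let another distinguisher forward the first $i-1$ sessions, give Alice no further input, and play her part in session $i$ using the conditional distributions of $Q$. Given $k$, its transcript has real probability $\tilde\alpha_i\beta_i\prod_{j<i}\alpha_j\beta_j$. So it obtains $y_i=0$ with probability at least $\E_PZ_i$. In the ideal system this event has probability at most $p$. By condition (ii), $\E_PZ_i\le p+\delta$.

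Lemma~\ref{lem:test} with $s=1/(n+1)$, followed by H\"older's inequality for $n+1$ factors, gives
\[
1-2\delta\le2^{s\ell}\,\E_P\prod_{i=0}^nZ_i^s\le2^{s\ell}\prod_{i=0}^n(\E_PZ_i)^s\le2^{s\ell}(p+\delta)^{ns}.
\]
This is the first claim. For $p=0$ it implies $2^{\ell/n}\delta\ge(1-2\delta)^2\ge1-4\delta$, which is the second. If $\delta\ge1/2$, the second claim is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{WC81} M.~N. Wegman and J.~L. Carter. New hash functions and their use in authentication and set equality. \emph{J. Comput. Syst. Sci.}, 22(3):265--279, 1981.

\bibitem{Por14} C.~Portmann. Key recycling in authentication. \emph{IEEE Trans. Inf. Theory}, 60(7):4383--4396, 2014. arXiv:1202.1229.

\bibitem{Kik20} E.~O. Kiktenko et al. Lightweight authentication for quantum key distribution. \emph{IEEE Trans. Inf. Theory}, 66(10), 2020. arXiv:1903.10237.

\bibitem{DL26} C.~De Lazzari et al. Send the key in cleartext: Halving key consumption while preserving unconditional security in QKD authentication. arXiv:2603.25496, 2026.

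\bibitem{Por17} C.~Portmann. Quantum authentication with key recycling. In \emph{EUROCRYPT 2017}. arXiv:1610.03422.

\bibitem{FS17} S.~Fehr and L.~Salvail. Quantum authentication and encryption with key recycling. In \emph{EUROCRYPT 2017}. arXiv:1610.05614.

\bibitem{Sho96} V.~Shoup. On fast and provably secure message authentication based on universal hashing. In \emph{CRYPTO '96}, pages 313--328.

\bibitem{Ber05} D.~J. Bernstein. Stronger security bounds for Wegman--Carter--Shoup authenticators. In \emph{EUROCRYPT 2005}, pages 164--180.

\bibitem{BC09} J.~Black and M.~Cochran. MAC reforgeability. In \emph{Fast Software Encryption 2009}, pages 345--362.

\bibitem{Sim85} G.~J. Simmons. Authentication theory/coding theory. In \emph{CRYPTO '84}, pages 411--431.

\bibitem{Ros93} U.~Rosenbaum. A lower bound on authentication after having observed a sequence of messages. \emph{J. Cryptology}, 6(3):135--156, 1993.

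\bibitem{Mau00} U.~Maurer. Authentication theory and hypothesis testing. \emph{IEEE Trans. Inf. Theory}, 46(4):1350--1356, 2000.

\bibitem{NSS08} M.~Naor, G.~Segev and A.~Smith. Tight bounds for unconditional authentication protocols in the manual channel and shared key models. \emph{IEEE Trans. Inf. Theory}, 54(6):2408--2425, 2008.

\bibitem{SW08} R.~Safavi-Naini and P.~R. Wild. Information theoretic bounds on authentication systems in query model. \emph{IEEE Trans. Inf. Theory}, 54(6):2426--2436, 2008.

\bibitem{TW15} H.~Tyagi and S.~Watanabe. Converses for secret key agreement and secure computing. \emph{IEEE Trans. Inf. Theory}, 61(9):4809--4827, 2015.

\bibitem{HV93} T.~S. Han and S.~Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inf. Theory}, 39(3):752--772, 1993.

\bibitem{Hay06} M.~Hayashi. General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. \emph{IEEE Trans. Inf. Theory}, 52(4):1562--1575, 2006.

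\bibitem{RGK05} R.~Renner, N.~Gisin and B.~Kraus. Information-theoretic security proof for quantum-key-distribution protocols. \emph{Phys. Rev. A}, 72:012332, 2005.

\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HLP52} G.~H. Hardy, J.~E. Littlewood and G.~P\'olya. \emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{MR11} U.~Maurer and R.~Renner. Abstract cryptography. In \emph{Innovations in Computer Science}, pages 1--21, 2011.

\end{thebibliography}
\end{document}
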